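\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\LL}{\mathbf{L}}
\newcommand{\id}{\mathbf{1}}
\newcommand{\bb}{\mathcal{B}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\ot}{\otimes}
\newcommand{\va}{\varphi}
\newcommand{\e}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\de}{\delta}
\newcommand{\ga}{\gamma}
\newcommand{\ii}{\infty}
\newcommand{\wh}{\widehat}
\newcommand{\MIN}{\mathrm{MIN}}
\newcommand{\nb}[1]{\|#1\|_{\mathbf{L}b}}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Projective generalized multinormed spaces]{The classification of projective generalized multinormed spaces}
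\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the projective $\LL$-spaces over an arbitrary normed base space $\LL$. An $\LL$-space is metrically projective exactly when it is an $\ell_1$ sum of spaces $\MIN(Z^*)$, with each $Z$ finite dimensional and contractively complemented in $\LL$. Helemskii and Oikhberg described such spaces as retracts of these sums, for properly presented $\LL$; we remove both the retracts and the hypothesis. We also classify the extremely projective $\LL$-spaces, complete or not, for which a larger family of summands is needed in general, and we determine the bases that have enough projectives. For $\LL=L_p(X)$ our results answer a question of Helemskii and Oikhberg.
\end{abstract}

\maketitle

\parindent=0pt
\parskip=3pt

\section*{Introduction}

Let $\LL$ be a normed space. An $\LL$-space is a linear space $E$ together with a norm on $\LL\ot E$ for which the contractions of $\LL$ act contractively. When $\LL$ is the scalar field, this is just a normed space. When $\LL$ is the space of finitely supported sequences with the $\ell_p$ norm, one obtains the $p$-multinormed spaces of \cite{DLOT}, which grew out of the multinorms of Dales and Polyakov \cite{DP} and are closely related to Banach lattices.

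Two kinds of projectivity are natural here. The metric one asks for liftings of the same norm across exact quotient maps. The extreme one asks for liftings of almost the same norm across all quotient maps. In the scalar case, it follows from the work of Grothendieck \cite{Gro} that the extremely projective Banach spaces are the spaces $\ell_1(\Lambda)$. Helemskii \cite{He2} proved that the metrically projective normed spaces are their subspaces $\ell_1^0(\Lambda)$ of finitely supported functions, and he asked in \cite[Section 2]{He1} which dense subspaces of $\ell_1(\Lambda)$ are extremely projective. The isomorphic lifting problem was solved by K\"othe \cite{Kot} for Banach spaces, and by Gr{\o}nb{\ae}k \cite{Grb} for normed spaces.

For richer structures, projective objects are usually described as retracts or near-retracts of standard ones, as in Blecher's work on operator spaces \cite{Ble}. Oikhberg \cite{Oik} constructed a large supply of projective $p$-multinormed spaces. The closest predecessor of our work is the paper \cite{HO} of Helemskii and Oikhberg. They call an $\LL$-space \emph{well composed} if it is an $\oplus_1$-sum of spaces $\MIN(Z^*)$, where the spaces $Z$ are finite dimensional and contractively complemented in $\LL$. They call $\LL$ \emph{properly presented} if each of its finite subsets lies in such a $Z$. For properly presented $\LL$, they show in \cite[Theorem 3.7]{HO} that the metrically (extremely) projective $\LL$-spaces are the retracts (near-retracts) of well composed spaces, and that every $\LL$-space is an exact quotient of a well composed space. The retracts themselves are not identified there. Moreover, the hypothesis excludes bases such as $L_1(0,1)$, and the description of metrically projective $L_p(X)$-spaces is left open \cite[Remark 3.11]{HO}.

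Our purpose is to list the projective $\LL$-spaces explicitly, with no assumption on $\LL$.

Section \ref{s:prelim} contains the definitions. In particular, we call an $\LL$-space \emph{almost well composed} if it is an $\oplus_1$-sum of finite dimensional spaces $\MIN(Z^*)$ such that the identity of each $Z$ factors through $\LL$ with constants arbitrarily close to $1$.

In Section \ref{s:res} we replace the free objects of \cite{HO} by sums of ``cyclic'' $\LL$-spaces. These need not be projective, but the norm of an operator defined on a cyclic space is attained at one fixed tensor. We use this to attach, to each strongly exposed point of the ball of a complete projective space, a finite dimensional $\oplus_1$-summand containing that point (Proposition \ref{p:key}). We then identify these summands.

Section \ref{s:appl} contains the main results, valid for every $\LL$. We prove that \emph{an $\LL$-space is metrically projective if and only if it is well composed} (Theorem \ref{t:metric}), and that \emph{it is extremely projective if and only if it is almost $\LL$-isometric to an almost well composed space} (Theorem \ref{t:extreme}). Among complete spaces, \emph{the extremely projective ones are, up to $\LL$-isometry, precisely the completions of almost well composed spaces, and the summands are unique} (Theorem \ref{t:complete}). This extends Grothendieck's theorem to all bases. We also show that \emph{every $\LL$-space is an exact quotient of a projective one if and only if $\LL$ is properly presented} (Theorem \ref{t:enough}).

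The case of $L_p(X)$, including the answer to the question from \cite{HO}, is Theorem \ref{t:Lp}. Finally, Proposition \ref{p:Hardy} shows that the description of extreme projectivity in \cite{HO} fails over Hardy spaces, so that the larger family of summands cannot be avoided.

\section{$\LL$-spaces, their sums, and additive projections}\label{s:prelim}

We follow the notation of \cite{HO}. The scalar field $\mathbb K$ is $\mathbb R$ or $\mathbb C$, and $\LL$ is a fixed non-zero normed space. We write $B(E)$ for the closed unit ball of $E$, $\bb(G,E)$ for the space of bounded operators, and $\id$ for identity maps. Tensor products are algebraic.

An \emph{$\LL$-space} is a linear space $E$ with a norm on $\LL\ot E$ such that $\|a\cdot u\|\le\|a\|\|u\|$ for $a\in\bb(\LL)$ and $u\in\LL\ot E$, where $a\cdot u:=(a\ot\id)u$. Its underlying norm is determined by $\|\xi\ot x\|=\|\xi\|\|x\|$. For a linear map $\va:G\to E$ put $\va_\ii:=\id_\LL\ot\va$ and $\nb{\va}:=\|\va_\ii\|$. The symbol $\|\va\|$ always means the ordinary operator norm. The map $\va$ is called $\LL$-bounded, $\LL$-contractive or $\LL$-isometric if $\va_\ii$ has the corresponding property. It is \emph{$\LL$-coisometric} (\emph{$\LL$-strictly coisometric}) if $\va_\ii$ maps the open (closed) unit ball onto the open (closed) unit ball. We identify $\LL$-isometrically isomorphic spaces.

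Taking $a$ of rank one, we see that the norm of $\LL\ot E$ lies between the injective and the projective tensor norms. Hence $\|\va\|\le\nb{\va}$, with equality if $\va$ has rank one. It also follows that the norm of $\LL\ot E$ extends by continuity to $\LL\ot\wh E$, where $\wh E$ is the completion of $E$, and makes $\wh E$ an $\LL$-space. We call $E$ \emph{complete} if $E=\wh E$. In this case the $\LL$-bounded maps $G\to E$ form a Banach space under $\nb{\cdot}$, and they extend to $\wh G$ with the same norm.

The \emph{$\oplus_1$-sum} $(\oplus_kE_k)_1$ is the algebraic direct sum, with $\|(u_k)\|=\sum_k\|u_k\|$ for $u_k\in\LL\ot E_k$. The same formula holds in its completion. The $\LL b$-norm of an operator defined on either space is the supremum of the $\LL b$-norms of its restrictions to the summands.

\begin{definition}
An $\LL$-space $P$ is \emph{metrically projective} if, whenever $\tau:G\to E$ is $\LL$-strictly coisometric and $\va:P\to E$ is $\LL$-bounded, there is $\psi:P\to G$ with $\tau\psi=\va$ and $\nb{\psi}=\nb{\va}$. It is \emph{extremely projective} if, whenever $\tau$ is $\LL$-coisometric and $\e>0$, there is $\psi$ with $\tau\psi=\va$ and $\nb{\psi}<\nb{\va}+\e$. If $P$ is complete and only complete $G,E$ are allowed, we speak of projectivity \emph{in the complete category}.
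\end{definition}

An $\LL$-space $E$ is a \emph{retract} of $G$ if some $\LL$-contraction $G\to E$ has an $\LL$-contractive right inverse. It is a \emph{near-retract} if some $\LL$-contraction $G\to E$ has right inverses of $\LL b$-norm arbitrarily close to $1$. Each kind of projectivity passes to retracts and to $\oplus_1$-sums (completed ones, in the complete category). Extending liftings by continuity, we see that the completion of a projective space is projective, of the same kind, in the complete category.

For a finite dimensional normed space $Z$ we identify $\LL\ot Z^*$ with $\bb(Z,\LL)$. Then $a\cdot v=av$, and $\va_\ii v=v\va^*$ for $\va:Z^*\to Z_1^*$. The operator norm on $\bb(Z,\LL)$ defines the $\LL$-space $\MIN(Z^*)$.

\begin{definition}
Let $\ZZ(\LL)$ be the class of non-zero finite dimensional normed spaces $Z$ such that
\[
\inf\{\|s\|\|t\|:\ t\in\bb(Z,\LL),\ s\in\bb(\LL,Z),\ st=\id_Z\}=1.
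\]
Let $\ZZ_0(\LL)$ be the subclass for which the infimum is attained; it consists of the isometric copies of non-zero finite dimensional contractively complemented subspaces of $\LL$. An $\LL$-space $(\oplus_{k\in K}\MIN(Z_k^*))_1$ is \emph{well composed} if all $Z_k\in\ZZ_0(\LL)$, and \emph{almost well composed} if all $Z_k\in\ZZ(\LL)$. The set $K$ may be empty.
\end{definition}

For $s\in\bb(\LL,Z)$ and $u\in\LL\ot E$, define $[s,u]:\MIN(Z^*)\to E$ by $g\mapsto(gs\ot\id)u$. A check on elementary tensors gives
\begin{equation}\label{e:bracket}
[s,u]_\ii v=(vs)\cdot u\quad(v\in\bb(Z,\LL)),\qquad\text{hence}\quad\nb{[s,u]}\le\|s\|\|u\|.
\end{equation}
The next statement is the easy half of the classification. Its proof is essentially that of \cite[Theorem 3.7(i)]{HO}.

\begin{proposition}\label{p:suff}
Well composed spaces are metrically projective, and almost well composed spaces are extremely projective.
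\end{proposition}

\begin{proof}
It suffices to treat one summand. Let $st=\id_Z$ and $\va:\MIN(Z^*)\to E$. By \eqref{e:bracket}, $[s,t]$ is the identity of $Z^*$. So, if $\tau_\ii u=\va_\ii t$, then $\tau[s,u]=[s,\va_\ii t]=\va[s,t]=\va$. In the metric case take $\|s\|=\|t\|=1$ and $\|u\|\le\nb{\va}$. In the extreme case these relations can be achieved up to arbitrarily small errors. Now apply \eqref{e:bracket}.
\end{proof}

\begin{definition}
Let $\eta\ge0$. An operator $F$ on an $\LL$-space $E$ is \emph{$\eta$-additive} if
\[
\|F_\ii u\|+\|(\id-F)_\ii u\|\le(1+\eta)\|u\|\qquad(u\in\LL\ot E).
\]
An \emph{additive projection} is a $0$-additive idempotent. A non-zero $\LL$-space is \emph{indecomposable} if its only additive projections are $0$ and $\id$.
\end{definition}

An additive projection on a complete $\LL$-space is, in particular, an $L$-projection of the underlying Banach space in the sense of $M$-ideal theory. Therefore any two additive projections on such a space commute \cite[Theorem I.1.10]{HWW}.

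\begin{proposition}\label{p:unique}
$(i)$ If $Z\in\ZZ(\LL)$, then $\MIN(Z^*)$ is indecomposable.

$(ii)$ In a completed $\oplus_1$-sum of finite dimensional indecomposable $\LL$-spaces, the summands are exactly the ranges of the minimal non-zero additive projections.
\end{proposition}

\begin{proof}
(i) Suppose $F\ne0,\id$ is an additive projection, and $st=\id_Z$. Then
\[
\|s\|\|t\|=\|s\|\big(\|tF^*\|+\|t(\id-F^*)\|\big)\ge\|F^*\|+\|\id-F^*\|\ge2.
\]
Thus $Z\notin\ZZ(\LL)$.

(ii) An additive projection commutes with all coordinate projections. So it restricts to an additive projection on each summand, where it must be $0$ or $\id$. Hence it is the coordinate projection onto a subfamily of the summands.
\end{proof}

\section{Cyclic $\LL$-spaces, and resolutions of the identity}\label{s:res}

Let $Y$ be any finite dimensional subspace of $\LL$. The \emph{cyclic $\LL$-space} $C(Y)$ is $Y^*$, with the following norm on $\LL\ot Y^*=\bb(Y,\LL)$:
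\[
\|v\|_{C(Y)}:=\inf\{\|a\|:\ a\in\bb(\LL),\ a|_Y=v\}.
\]
By the Hahn--Banach theorem this quantity is finite, and it equals the operator norm when $v$ has rank one. It always dominates the operator norm. So $C(Y)$ is an $\LL$-space, and its underlying norm is that of $Y^*$.

Let $w_Y:Y\to\LL$ be the inclusion, so that $\|w_Y\|_{C(Y)}\le1$. Since $a|_Y=a\cdot w_Y$, every linear map $\al$ from $C(Y)$ into an $\LL$-space $E$ satisfies
\begin{equation}\label{e:cyclic}
\nb{\al}=\|\al_\ii w_Y\|.
\end{equation}
Each $u\in Y\ot E$ equals $\al_\ii w_Y$ for the map $\al:g\mapsto(g\ot\id)u$. If $Y$ is contractively complemented, then $C(Y)=\MIN(Y^*)$, and these facts are contained in \cite[Propositions 2.9 and 2.10]{HO}.

We shall use \eqref{e:cyclic} in the following form. If operators $\be_j:E\to E_j$ satisfy $\sum_j\|(\be_j)_\ii u\|\le c\|u\|$ for all $u\in\LL\ot E$, then
\begin{equation}\label{e:sum}
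\sum_j\nb{\be_j\al}\le c\,\nb{\al}\qquad\text{for every }\al:C(Y)\to E.
\end{equation}

\begin{definition}
A \emph{$c$-resolution} of an $\LL$-space $P$ is a family of $\LL$-contractions $\al_j:C(Y_j)\to P$ and operators $\be_j:P\to C(Y_j)$ such that
\[
\sum_j\|(\be_j)_\ii u\|\le c\|u\|\quad(u\in\LL\ot P),\qquad \sum_j\al_j\be_jx=x\quad(x\in P).
\]
It is \emph{pointwise finite} if, for each $x\in P$, only finitely many $\be_jx$ are non-zero.
\end{definition}

The freedom to choose the spaces $Y_u$ in the next lemma will be important later.

\begin{lemma}\label{l:res}
Let $P$ be an $\LL$-space. For each $u\in B(\LL\ot P)$ choose a finite dimensional $Y_u\subseteq\LL$ with $u\in Y_u\ot P$, and define $\al_u:C(Y_u)\to P$ by $g\mapsto(g\ot\id)u$. If $P$ is extremely projective, then for each $c>1$ there are operators $\be_u$ such that $(\al_u,\be_u)$ is a pointwise finite $c$-resolution. If $P$ is metrically projective, this holds with $c=1$. The same statements, without pointwise finiteness, hold in the complete category.
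\end{lemma}

\begin{proof}
By \eqref{e:cyclic}, the map $\oplus_u\al_u:(\oplus_uC(Y_u))_1\to P$ is $\LL$-contractive. Since $(\al_u)_\ii w_{Y_u}=u$, it is $\LL$-strictly coisometric, and hence also $\LL$-coisometric. Lift $\id_P$ across it, and let $\be_u$ be the coordinates of the lifting. In the complete category, use the completed sum.
\end{proof}

Recall that a unit vector $x$ of a Banach space $P$ is a \emph{strongly exposed} point of $B(P)$ if there is $f\in P^*$ with $\|f\|=f(x)=1$ such that
\[
\omega(\de):=\sup\{\|y-x\|:\ y\in B(P),\ \re f(y)\ge1-\de\}\longrightarrow0\quad\text{as }\de\to0.
\]
When we deal with a sequence of resolutions, we take their index sets to be disjoint, so that $\al_j$ and $\be_j$ need no additional index.

\begin{proposition}\label{p:key}
Let $P$ be a complete $\LL$-space, and $x$ a strongly exposed point of $B(P)$. Suppose that for each $n$ a $(1+\e_n)$-resolution of $P$ is given, where $0<\e_n\to0$. Then there are finite sets $J_n$ of indices of the $n$-th resolution, and numbers $\omega_n\to0$, with the following properties.

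$(i)$ For each $i\in J_n$ there is $y_i\in B(C(Y_i))$ with $\|\al_iy_i-x\|\le\omega_n$.

$(ii)$ The operators $A_n:=\sum_{i\in J_n}\al_i\be_i$ converge in $\nb{\cdot}$ to an additive projection $\Pi$ of finite rank, and $\Pi x=x$.

$(iii)$ If $F$ is an additive projection with $Fx=x$, then $F\Pi=\Pi$.
\end{proposition}

\begin{proof}
Let $f$ and $\omega$ be as above. We may assume that all $\e_n<1/4$.

\emph{Step 1: the choice of $J_n$.} For indices $j$ of the $n$-th resolution, put $p_j=\|\be_jx\|$ and $h_j=\|f\al_j\|\le1$. Then $\sum_jp_j\le1+\e_n$, while $1=f(x)\le\sum_jh_jp_j$. Thus $\sum_j(1-h_j)p_j\le\e_n$, and the sum of those $p_j$ for which $h_j<1-\sqrt{\e_n}$ is at most $\sqrt{\e_n}$. So there is a finite set $J_n$ such that
\[
h_i\ge1-\sqrt{\e_n}\quad(i\in J_n),\qquad\sum_{j\notin J_n}p_j\le2\sqrt{\e_n}.
\]
For $i\in J_n$ choose $y_i\in B(C(Y_i))$ with $f(\al_iy_i)=h_i$. Then (i) holds with $\omega_n=\omega(\sqrt{\e_n})$. Since $\id-A_n=\sum_{j\notin J_n}\al_j\be_j$ pointwise, the operator $A_n$ is $\e_n$-additive, and $\|A_nx-x\|\le2\sqrt{\e_n}$.

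\emph{Step 2: $A_n$ is almost minimal.} Let $F$ be an $\eta$-additive operator with $\|Fx\|\ge1-\eta$. For $i\in J_n$ we have
\[
\nb{F\al_i}\ge\|F\al_iy_i\|\ge1-\eta-(1+\eta)\omega_n.
\]
By \eqref{e:sum}, $\nb{F\al_i}+\nb{(\id-F)\al_i}\le1+\eta$. Hence $\nb{(\id-F)\al_i}\le2\eta+(1+\eta)\omega_n$ for all $i\in J_n$, and therefore
\begin{equation}\label{e:min}
\nb{(\id-F)A_n}\le(1+\e_n)\big(2\eta+(1+\eta)\omega_n\big).
\end{equation}
Taking $F=A_m$ and $\eta=2\sqrt{\e_m}$, we get
\begin{equation}\label{e:mn}
\nb{(\id-A_m)A_n}\to0\qquad\text{as }m,n\to\ii,
\end{equation}
the case $m=n$ included.

\emph{Step 3: convergence.} The following estimate is a quantitative form of the commutation of $L$-projections. Fix $\de\in(0,1)$. For large $m$ and $n$, the operators $A=(A_n)_\ii$ and $A'=(A_m)_\ii$ come from $\de$-additive operators, and each of $(\id-A')A$, $(\id-A)A'$, $(\id-A')A'$ has norm at most $\de$. Take $u\in B(\LL\ot P)$, and put $v=(\id-A')u$ and $z=Av$. Then
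\[
\|v\|\le2,\qquad\|v-z\|\le4,\qquad\|A'v\|\le\de,\qquad\|(\id-A')z\|\le2\de.
\]
The $\de$-additivity of $A_m$ gives
\[
\|v-z\|+4\de\ge\|A'(v-z)\|+\|(\id-A')(v-z)\|\ge(\|z\|-3\de)+(\|v\|-3\de).
\]
That of $A_n$ gives $\|z\|+\|v-z\|\le\|v\|+2\de$. Together these yield $\|z\|\le6\de$. Thus $\|A(\id-A')\|\le6\de$. Since $A-A'=A(\id-A')-(\id-A)A'$, we obtain $\nb{A_n-A_m}\le7\de$.

So $(A_n)$ converges in $\nb{\cdot}$ to an operator $\Pi$. By Step 1, $\Pi$ is $0$-additive and fixes $x$. By \eqref{e:mn}, it is idempotent. It is a norm limit of finite rank operators, hence compact, and a compact idempotent has finite rank. This proves (ii). Finally, (iii) follows from \eqref{e:min} with $\eta=0$.
\end{proof}

\begin{proposition}\label{p:decomp}
If a complete $\LL$-space $P$ has a $c$-resolution for every $c>1$, then $P$ is a completed $\oplus_1$-sum of finite dimensional indecomposable $\LL$-spaces.
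\end{proposition}

\begin{proof}
Assume $P\ne0$. Any one of the resolutions gives an isomorphic embedding $x\mapsto(\be_jx)$ of the Banach space $P$ into an $\ell_1$ sum of finite dimensional spaces. So each separable subspace of $P$ embeds into a separable dual, and $P$ has the Radon--Nikod\'ym property \cite[Section III.3]{DU}. By a theorem of Phelps (\cite{Ph}; see also \cite[Section VII.3]{DU}), the unit ball of such a space is the closed convex hull of its strongly exposed points.

For each strongly exposed $x$, let $\Pi_x$ be the projection given by Proposition \ref{p:key}. Let $F$ be any additive projection on $P$. Then $x=Fx+(\id-F)x$, and the norms of the two terms add up to $1$. If both terms were non-zero, then both would be multiples of the extreme point $x$, which is impossible. So either $F$ or $\id-F$ fixes $x$, and Proposition \ref{p:key}(iii) gives
\begin{equation}\label{e:dich}
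F\Pi_x\in\{0,\Pi_x\}.
\end{equation}
If $F_0$ is an additive projection on $\ran\Pi_x$, then $F_0\Pi_x$ is an additive projection on $P$. So $\ran\Pi_x$ is indecomposable, by \eqref{e:dich}.

If $y$ is another strongly exposed point, then $\Pi_x\Pi_y=\Pi_y\Pi_x$ belongs to both $\{0,\Pi_x\}$ and $\{0,\Pi_y\}$. Thus either $\Pi_x=\Pi_y$ or $\Pi_x\Pi_y=0$. Let $R_k$ ($k\in K$) be the ranges of the distinct projections $\Pi_x$. By additivity and induction, $\|\sum_ku_k\|=\sum_k\|u_k\|$ for every finite family $u_k\in\LL\ot R_k$. The span of the spaces $R_k$ contains all strongly exposed points, so it is dense in $P$.
\end{proof}

It remains to identify the summands. We first show that, for an indecomposable space, a single term of a resolution already almost factors the identity.

\begin{lemma}\label{l:single}
Let $R$ be a finite dimensional indecomposable $\LL$-space.

$(i)$ For each $\de>0$ there is $\e>0$ such that every $(1+\e)$-resolution of $R$ has an index $j$ with $\be_j\ne0$ and $\big\|\|\be_j\|^{-1}\al_j\be_j-\id_R\big\|<\de$.

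$(ii)$ In a $1$-resolution of $R$, we have $\al_j\be_j=\|\be_j\|\id_R$ for every $j$.
\end{lemma}

\begin{proof}
Consider any sequence of $(1+\e_n)$-resolutions with $0<\e_n\to0$. Let $\sigma_n=\sum_j\|\be_j\|$, the sum being taken over the $n$-th resolution. Clearly $\sigma_n\ge1$. We claim that $\sigma_n\to1$.

Apply Proposition \ref{p:key} to a strongly exposed point $x$ of $B(R)$. Since $R$ is indecomposable, $A_n\to\id_R$. In the $n$-th resolution put $p_j=\|\be_jx\|$, so that $1\le\sum_jp_j\le1+\e_n$. For $i\in J_n$ let
\[
e_{ij}:=\|\be_j\al_i\|+\|\be_j(x-\al_iy_i)\|-p_j.
\]
Then $e_{ij}\ge0$ and $\|\be_j\al_i\|\le p_j+e_{ij}$. By \eqref{e:sum}, $\sum_je_{ij}\le\e_n+(1+\e_n)\omega_n$. For $y\in B(R)$, the equality $y=(y-A_ny)+\sum_{i\in J_n}\al_i\be_iy$ gives
\[
\|\be_jy\|\le(1+\e_n)p_j+r_j(y),\quad\text{where}\quad r_j(y):=\|\be_j(y-A_ny)\|+\sum_{i\in J_n}e_{ij}\|\be_iy\|.
\]
Moreover,
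\[
\sum_jr_j(y)\le\rho_n:=(1+\e_n)\big(\|\id-A_n\|+\e_n+(1+\e_n)\omega_n\big),
\]
and $\rho_n\to0$. Fix $\theta\in(0,1)$ and a finite $\theta$-net $N$ in the unit sphere of $R$. Then
\[
(1-\theta)\|\be_j\|\le\max_{y\in N}\|\be_jy\|\le(1+\e_n)p_j+\sum_{y\in N}r_j(y).
\]
Summing over $j$, we get $(1-\theta)\sigma_n\le(1+\e_n)^2+|N|\rho_n$. As $\theta$ is arbitrary, the claim follows.

Discard the indices with $\be_j=0$. The operators $T_j=\|\be_j\|^{-1}\al_j\be_j$ are contractions on $R$, and $\sum_j\|\be_j\|T_j=\id_R$. With $d=\dim R$, taking traces gives
\begin{equation}\label{e:trace}
\sum_j\|\be_j\|\,(d-\re\tr T_j)=d(\sigma_n-1),
\end{equation}
and all terms on the left are non-negative. A contraction $T$ with $\re\tr T=d$ has $1$ as its only complex eigenvalue; being power bounded, it is the identity. By \eqref{e:trace} we can choose an index $j_n$ of the $n$-th resolution so that $\re\tr T_{j_n}\to d$. By compactness, $T_{j_n}\to\id_R$. The sequence of resolutions was arbitrary, so (i) follows.

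For (ii), use the given $1$-resolution for every $n$. Then $\sigma_n=1$, and \eqref{e:trace} shows that each $T_j$ is the identity.
\end{proof}

\begin{proposition}\label{p:block}
Let $R$ be a finite dimensional indecomposable $\LL$-space, and put $Z=R^*$. If $R$ is extremely $($metrically$)$ projective in the complete category, then $R=\MIN(Z^*)$, and $Z\in\ZZ(\LL)$ $($respectively, $Z\in\ZZ_0(\LL))$.
\end{proposition}

\begin{proof}
Identify $\LL\ot R$ with $\bb(Z,\LL)$. Write $\|u\|_R$ for the given norm, and $\|u\|$ for the operator norm, so that $\|u\|\le\|u\|_R$. For $\|u\|_R\le1$ and a subspace $Y$ with $u(Z)\subseteq Y\subseteq\LL$, put
\[
d(u,Y):=\inf\{\|su-\id_Z\|:\ s\in\bb(Y,Z),\ \|s\|\le1\}.
\]
This quantity increases with $Y$. For finite dimensional $Y$ the infimum is attained, say at $s_Y$. Take the pointwise limit of the $s_Y$ along an ultrafilter refining the order filter on the set of such $Y$; it exists because $\dim Z<\ii$. The limit is a contraction $s:\LL\to Z$ with $\|su-\id_Z\|\le\sup_Yd(u,Y)$. So $d(u,\LL)$ is attained, and it is the supremum of $d(u,Y)$ over finite dimensional $Y$. We can therefore choose a finite dimensional $Y_u\supseteq u(Z)$ with
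\[
d(u,\LL)\le2d(u,Y_u).
\]

Apply Lemma \ref{l:res} with these spaces. The adjoint $\al_u^*:Z\to Y_u$ is $u$ itself. If $\be_u\ne0$, then $\|\be_u\|^{-1}\be_u^*:Y_u\to Z$ is a contraction, and so
\[
d(u,\LL)\le2d(u,Y_u)\le2\big\|\|\be_u\|^{-1}\al_u\be_u-\id_R\big\|.
\]
By Lemma \ref{l:single}, for each $\de\in(0,1)$ there are $u$ with $\|u\|_R\le1$ and a contraction $s:\LL\to Z$ such that $\|su-\id_Z\|\le\de$. In the metric case this also holds for $\de=0$.

Put $s'=(su)^{-1}s$. Then $s'u=\id_Z$, $\|u\|\le1$ and $\|s'\|\le(1-\de)^{-1}$. Thus $Z$ belongs to the required class. Every $v\in\bb(Z,\LL)$ equals $(vs')\cdot u$, so $\|v\|\le\|v\|_R\le(1-\de)^{-1}\|v\|$. Letting $\de\to0$, we get $R=\MIN(Z^*)$.
\end{proof}

\section{Applications to the classification of projective $\LL$-spaces}\label{s:appl}

The base $\LL$ is still arbitrary. We start with complete spaces.

\begin{theorem}\label{t:complete}
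A complete $\LL$-space is metrically $($extremely$)$ projective in the complete category if and only if it is the completion of a well composed $($respectively, almost well composed$)$ space $(\oplus_k\MIN(Z_k^*))_1$. The family $(Z_k)$ is unique up to a permutation and isometries.
\end{theorem}

\begin{proof}
Sufficiency follows from Proposition \ref{p:suff}. Conversely, by Lemma \ref{l:res} and Proposition \ref{p:decomp}, a projective space is a completed $\oplus_1$-sum of finite dimensional indecomposable spaces. Each summand is a retract, so it is projective of the same kind, and Proposition \ref{p:block} applies. Uniqueness follows from Proposition \ref{p:unique}.
\end{proof}

\begin{theorem}\label{t:metric}
An $\LL$-space is metrically projective if and only if it is well composed. In particular, every retract of a well composed space is well composed.
\end{theorem}

\begin{proof}
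In view of Proposition \ref{p:suff}, only necessity needs a proof. Let $P$ be metrically projective. By Theorem \ref{t:complete}, $\wh P$ is the completion of a well composed space $W=(\oplus_kR_k)_1$. Denote the coordinate projections by $\Pi_k$. We show that $P=W$ inside $\wh P$.

Take a pointwise finite $1$-resolution $(\al_j,\be_j)$ of $P$, with all $\be_j\ne0$. Then $P$ is the linear span of the spaces $\ran\al_j$. Extending the $\be_j$ by continuity, we get a $1$-resolution of $\wh P$. Hence $(\Pi_k\al_j,\be_j|_{R_k})_j$ is a $1$-resolution of $R_k$ for each $k$.

Suppose that $\be_j|_{R_k}\ne0$. By Lemma \ref{l:single}(ii), $\Pi_k\al_j$ has a contractive right inverse. So it maps onto $R_k$, and $\nb{\Pi_k\al_j}\ge1$. By \eqref{e:sum},
\[
\nb{\Pi_k\al_j}+\nb{(\id-\Pi_k)\al_j}\le1.
\]
Therefore $(\id-\Pi_k)\al_j=0$, and $\ran\al_j=R_k$.

For every $j$ there is $k$ with $\be_j|_{R_k}\ne0$, because $W$ is dense. For every $k$ there is such a $j$, because $R_k\ne0$. So the spaces $\ran\al_j$ are exactly the spaces $R_k$, and $P=W$.
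\end{proof}

An extremely projective space may sit inside its completion in a different way. To deal with this we need two perturbation results. The first is a version of a lemma of Grivaux \cite{Gri}. We include the proof, since the form of the perturbation matters here.

\begin{lemma}\label{l:Grivaux}
Let $D$ and $D'$ be dense subspaces of at most countable dimension in a complete $\LL$-space $E$, and let $0<\e<1$. Then there is an operator $V$ on $E$ with $\nb{V-\id}\le\e$ and $V(D)=D'$.
\end{lemma}

\begin{proof}
Fix sequences spanning $D$ and $D'$. Starting from $V_0=\id$ and $D_0=0$, we construct operators $V_n$ and increasing finite dimensional spaces $D_n\subseteq D$ with $V_n(D_n)\subseteq D'$. The difference $V_{n+1}-V_n$ will vanish on $D_n$, and will have rank at most one and norm at most $2^{-n-1}\e$. In particular, each $V_n$ is invertible.

For even $n$, let $d$ be the next vector in the sequence spanning $D$. If $d\in D_n$, change nothing. Otherwise take $f\in E^*$ with $f|_{D_n}=0$ and $f(d)=1$, and choose $d'\in D'$ close to $V_nd$.

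For odd $n$, let $d'$ be the next vector in the sequence spanning $D'$. If $d'\in V_n(D_n)$, change nothing. Otherwise take $f\in E^*$ with $f|_{D_n}=0$ and $f(V_n^{-1}d')=1$, and choose $d\in D$ close to $V_n^{-1}d'$.

In both non-trivial cases put $D_{n+1}=D_n+\mathbb Kd$ and
\[
V_{n+1}y=V_ny+\frac{f(y)}{f(d)}(d'-V_nd).
\]
Then $V_{n+1}d=d'$, and the norm condition holds if the approximation is close enough. For rank one operators the norm and the $\LL b$-norm agree. So $V_n$ converges in $\nb{\cdot}$, and the limit has the required properties.
\end{proof}

We pass to arbitrary dimension by a transfinite decomposition into countable pieces. This device goes back to Kaplansky \cite{Kap}; compare also \cite{Kot,Grb}.

\begin{proposition}\label{p:perturb}
Let $W=(\oplus_{k\in K}R_k)_1$, with all $R_k$ finite dimensional, and let $P$ be a dense subspace of $\wh W$. Suppose there are bounded finite rank operators $T_j:P\to P$ such that, for each $x\in P$, only finitely many $T_jx$ are non-zero and $\sum_jT_jx=x$. Then for each $\e\in(0,1)$ there is an operator $U$ on $\wh W$ with $\nb{U-\id}\le\e$ and $U(W)=P$.
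\end{proposition}

\begin{proof}
For $S\subseteq K$, let $W(S)$ be the span of the $R_k$ with $k\in S$, and let $\wh W(S)$ be its closure. For each $k$ choose a countable set $M_k\subseteq P$ whose closure contains $R_k$. The set $I_k$ of those $j$ for which $T_j$ does not vanish on $M_k$ is countable. So $P_k:=\sum_{j\in I_k}\ran T_j$ has at most countable dimension, and it contains $M_k$. All sums of subspaces in this proof are algebraic.

Call $S$ \emph{saturated} if $P_k\subseteq\wh W(S)$ for every $k\in S$. Unions of saturated sets are saturated. Each element of $\wh W$ has countable support, so an iteration shows that every $k$ lies in a countable saturated set. We claim that, for saturated $S$,
\begin{equation}\label{e:sat}
P(S):=P\cap\wh W(S)=\sum_{k\in S}P_k,\quad\text{and this space is dense in }\wh W(S).
\end{equation}
The inclusion $\supseteq$ and the density are clear. Let $x\in P(S)$. If $j\notin\bigcup_{k\in S}I_k$, then $T_j$ vanishes on the span of $\bigcup_{k\in S}M_k$, and so $T_jx=0$ by continuity. Thus $x=\sum_jT_jx\in\sum_{k\in S}P_k$, as claimed.

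Cover $K$ by a well ordered family $(S_\ga)$ of countable saturated sets. Put
\[
K_{<\ga}=\bigcup_{\lambda<\ga}S_\lambda,\qquad K_{\le\ga}=K_{<\ga}\cup S_\ga,\qquad\Delta_\ga=S_\ga\setminus K_{<\ga}.
\]
The sets $\Delta_\ga$ partition $K$. Let $Q_\ga$ be the coordinate projection onto $\wh W(\Delta_\ga)$. Its restriction to $P(K_{\le\ga})$ has kernel $P(K_{<\ga})$. By \eqref{e:sat}, the range $D_\ga$ of this restriction is dense in $\wh W(\Delta_\ga)$ and has at most countable dimension. Lemma \ref{l:Grivaux} gives an operator $V_\ga$ on $\wh W(\Delta_\ga)$ with $\nb{V_\ga-\id}\le\e/2$ that maps $W(\Delta_\ga)$ onto $D_\ga$.

Let $k\in\Delta_\ga$, and let $(e_l)$ be a basis of $R_k$ with coordinate functionals $(e_l^*)$. Choose $z_l\in P(K_{\le\ga})$ with $Q_\ga z_l=V_\ga e_l$. The vectors $z_l-V_\ga e_l$ lie in $\wh W(K_{<\ga})$, where $P(K_{<\ga})$ is dense. Modifying the $z_l$ by elements of $P(K_{<\ga})$, we may assume that
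\[
\sum_l\|e_l^*\|\,\|z_l-V_\ga e_l\|\le\e/2.
\]
Define $Ue_l=z_l$. Then $\nb{(U-\id)|_{R_k}}\le\e$ for every $k$. So $U$ extends to $\wh W$, with $\nb{U-\id}\le\e$, and $U(W)\subseteq P$.

Since $Q_\ga U=V_\ga$ on $W(\Delta_\ga)$, we have $P(K_{\le\ga})=U(W(\Delta_\ga))+P(K_{<\ga})$. By \eqref{e:sat}, $P(K_{<\ga})=\sum_{\lambda<\ga}P(K_{\le\lambda})$ and $P=\sum_\ga P(K_{\le\ga})$. Transfinite induction now gives $P\subseteq U(W)$.
\end{proof}

We call $\LL$-spaces $W$ and $P$ \emph{almost $\LL$-isometric} if for every $\e>0$ there is a linear bijection $U:W\to P$ with $\nb{U}\nb{U^{-1}}<1+\e$.

\begin{theorem}\label{t:extreme}
For an $\LL$-space $P$ the following are equivalent.

$(a)$ $P$ is extremely projective.

$(b)$ $\wh P$ is the completion of an almost well composed space, and $P$ has a Hamel basis whose coordinate functionals are continuous.

$(c)$ $P$ is almost $\LL$-isometric to an almost well composed space.
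\end{theorem}

\begin{proof}
$(a)\Rightarrow(b)$. By Theorem \ref{t:complete}, $\wh P=\wh W$ with $W$ almost well composed. By Lemma \ref{l:res}, $P$ has a pointwise finite $2$-resolution. Proposition \ref{p:perturb}, with $T_j=\al_j\be_j$, shows that $P$ is isomorphic to $W$. The space $W$ has a basis of the required kind, namely the union of bases of its summands.

$(b)\Rightarrow(c)$. Apply Proposition \ref{p:perturb} to the rank one projections associated with the basis, and note that $\nb{U^{-1}}\le(1-\e)^{-1}$.

$(c)\Rightarrow(a)$. Let $U:W\to P$ be as in the definition above, with $W$ almost well composed. Given $\va:P\to E$, use Proposition \ref{p:suff} to lift $\va U$ to a map $\psi$ of almost the same norm. Then $\psi U^{-1}$ lifts $\va$, and its $\LL b$-norm can be made arbitrarily close to $\nb{\va}$.
\end{proof}

\begin{remark}
For separable $P$, the condition on the basis in $(b)$ just says that $\dim P\le\aleph_0$. Indeed, only countably many coordinate functionals can be non-zero on a countable dense set; conversely, in countable dimension a suitable basis is obtained by successive biorthogonalization.

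The word ``almost'' cannot be dropped from ``almost $\LL$-isometric'', whatever $\LL$ is. Let $W=(\oplus_{k\in\mathbb N}\mathbb K)_1$ and $P=W+\mathbb Kx$, where $x\in\wh W\setminus W$. Then $P$ satisfies $(b)$. If $P$ were almost well composed, Proposition \ref{p:unique} would force $P=W$.

For $\LL=\mathbb K$, the theorem answers the question from \cite{He1} quoted in the Introduction: a dense subspace of $\ell_1(\Lambda)$ is an extremely projective normed space exactly when it has a Hamel basis with continuous coordinate functionals.
\end{remark}

Next we find out when there are enough projectives. Part (i) below shows that the hypothesis of \cite[Theorem 3.7(iii)]{HO} is necessary. Let $\mathcal A(\LL)$ be the convex hull of the operators $vs$, where $s:\LL\to Z$ and $v:Z\to\LL$ are contractions and $Z\in\ZZ(\LL)$.

\begin{theorem}\label{t:enough}
$(i)$ The following are equivalent:

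\quad$(a)$ $\LL$ is properly presented;

\quad$(b)$ every $\LL$-space is an $\LL$-strictly coisometric image of a metrically projective space;

\quad$(c)$ every finite dimensional $\LL$-space is an $\LL$-strictly coisometric image of an extremely projective space.

$(ii)$ Every $\LL$-space is an $\LL$-coisometric image of an extremely projective space if and only if $\id_\LL$ lies in the closure of $\mathcal A(\LL)$ in the strong operator topology.
\end{theorem}

\begin{proof}
We begin with an observation. Let $Z\in\ZZ(\LL)$, and let $\va:\MIN(Z^*)\to C(Y)$ be $\LL$-contractive. Then $\va^*:Y\to Z$ extends to a contraction $\LL\to Z$. Indeed, let $st=\id_Z$, with $\|t\|\le1$ and $\|s\|<1+\e$. The operator $\va_\ii t=t\va^*$ has an extension $a\in\bb(\LL)$ with $\|a\|<1+\e$, and then $sa$ extends $\va^*$. Now take a pointwise cluster point as $\e\to0$.

Suppose that $P$ is extremely projective, $\tau:P\to C(Y)$ is $\LL$-contractive, and $\tau_\ii v=w_Y$. Choose a finite dimensional $Y'\subseteq\LL$ with $v\in Y'\ot P$. By Theorem \ref{t:complete}, $\wh P$ is a completed sum of spaces $\MIN(Z_k^*)$ with $Z_k\in\ZZ(\LL)$. The coordinates $v_k\in\bb(Z_k,\LL)$ of $v$ have their ranges in $Y'$, and $\sum_k\|v_k\|=\|v\|$. Extend $\tau$ to $\wh P$, let $\tau_k$ be its restriction to the $k$-th summand, and extend $\tau_k^*$ to a contraction $s_k:\LL\to Z_k$. Since $\sum_kv_k\tau_k^*=\tau_\ii v$, the operator
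\begin{equation}\label{e:b}
b:=\sum_kv_ks_k\quad\text{satisfies}\quad b|_Y=w_Y,\quad\ran b\subseteq Y',\quad\|b\|\le\|v\|.
\end{equation}

(i) The implication $(a)\Rightarrow(b)$ is \cite[Theorem 3.7(iii)]{HO}, and $(b)\Rightarrow(c)$ follows from Theorem \ref{t:metric} and Proposition \ref{p:suff}. Assume $(c)$, and let $Y\subseteq\LL$ be finite dimensional. We can take $\|v\|\le1$ in \eqref{e:b}, so that $b$ is a finite rank contraction. By the mean ergodic theorem for $b|_{Y'}$, the averages $n^{-1}\sum_{m=1}^nb^m$ converge to a contractive projection of $\LL$ onto the fixed space of $b$. This space is finite dimensional and contains $Y$. So $(a)$ holds.

(ii) If $C(Y)$ is an $\LL$-coisometric image of an extremely projective space, we can take $\|v\|<1+\e$ in \eqref{e:b}. Then $(1+\e)^{-1}b$ is in the norm closure of $\mathcal A(\LL)$. As $Y$ and $\e$ are arbitrary, the condition is necessary.

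Conversely, assume the condition, and let $E$ be an $\LL$-space. Let $W$ be the $\oplus_1$-sum of the spaces $\MIN(Z^*)$ over all pairs $(Z,\va)$, where $Z$ runs through representatives of the isometry classes in $\ZZ(\LL)$ and $\va:\MIN(Z^*)\to E$ is $\LL$-contractive. Let $\tau:W\to E$ be the sum of these maps $\va$. Take $u=\sum_l\xi_l\ot x_l$ with $0<\|u\|<1$. Choose a convex combination $a=\sum_i\lambda_iv_is_i\in\mathcal A(\LL)$ such that
\[
\sum_l\|\xi_l-a\xi_l\|\|x_l\|<1-\|u\|.
\]
Applying \eqref{e:bracket} to the $\LL$-contractions $[s_i,u/\|u\|]$, we see that $a\cdot u$ has a $\tau_\ii$-preimage of norm at most $\|u\|$. The one-dimensional summands provide a preimage of $u-a\cdot u$ of norm less than $1-\|u\|$. Hence $\tau$ is $\LL$-coisometric.
\end{proof}

We turn to the classical bases. Let $X$ be a $\sigma$-finite measure space, $1\le p\le\ii$, and $1/p+1/q=1$. Denote by $L_p^0(X)$ the subspace of simple functions in $L_p(X)$. By \cite[Section 1]{HO}, restriction of norms identifies $L_p(X)$-spaces with $L_p^0(X)$-spaces, and preserves the $\LL b$-norms of operators. However, the two bases can have different strict coisometries, and \cite[Remark 3.11]{HO} asks whether metric projectivity over $L_p(X)$ implies metric projectivity over $L_p^0(X)$. Part (iii) below gives a positive answer.

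\begin{theorem}\label{t:Lp}
Let $\LL$ be $L_p(X)$, $L_p^0(X)$, or the space of finitely supported sequences with the $\ell_p$ norm. Consider the spaces
\begin{equation}\label{e:Lp}
\big(\oplus_k\MIN(\ell_q^{n_k})\big)_1,\qquad n_k\in\mathbb N,\quad n_k\le\dim\LL.
\end{equation}

$(i)$ The metrically projective $\LL$-spaces are exactly the spaces \eqref{e:Lp}. The extremely projective $\LL$-spaces are exactly those almost $\LL$-isometric to one of them.

$(ii)$ In the complete category the two kinds of projectivity coincide, and the projective objects are the completions of the spaces \eqref{e:Lp}. They are classified by the cardinalities of the sets $\{k:n_k=n\}$, $n\in\mathbb N$.

$(iii)$ An $L_p(X)$-space is metrically projective if and only if it is metrically projective as an $L_p^0(X)$-space.
\end{theorem}

\begin{proof}
If $n\le\dim\LL$, then the characteristic functions of $n$ disjoint sets of finite positive measure span a contractively complemented copy of $\ell_p^n$. So $\ell_p^n\in\ZZ_0(\LL)$.

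Conversely, let $Z\in\ZZ(\LL)$. Every $t:Z\to\LL$ can be approximated by operators with range in a span of finitely many disjoint characteristic functions. So $\id_Z$ factors through spaces $\ell_p^N$ with constants tending to $1$. Let $p<\ii$. Then $Z$ is isometric to a contractively complemented subspace of an ultraproduct of spaces $\ell_p^N$, and such an ultraproduct is an $L_p$ space \cite{Hei}. The range of a contractive projection on an $L_p$ space is isometric to an $L_p$ space (\cite{Tz}, \cite[\S17]{Lac}). Hence $Z$ is isometric to $\ell_p^n$, and clearly $n\le\dim\LL$. For $p=\ii$, apply the same argument to $Z^*$ and $\ell_1^N$.

Thus $\ZZ(\LL)=\ZZ_0(\LL)$ consists of the spaces $\ell_p^n$ with $n\le\dim\LL$. Parts (i) and (ii) follow from Theorems \ref{t:complete}, \ref{t:metric} and \ref{t:extreme}. Part (iii) follows from (i), because restriction from $L_p(X)$ to $L_p^0(X)$ preserves minimal structures and $\oplus_1$-sums.
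\end{proof}

In particular, (ii) lists all $1$-projective $p$-multinormed spaces in the sense of \cite{Oik}.

\begin{remark}
An infinite dimensional $L_p(X)$ with $p\ne2$ is never properly presented. For $p<\ii$, an isometric copy of $\ell_p^n$ in $L_p(X)$ is spanned by disjointly supported functions \cite{Lam}. So it cannot contain both $\sum_mf_m$ and $\sum_mf_m/m$, where the $f_m$ are disjoint and $\|f_m\|=2^{-m}$. For $p=\ii$, the space contains an isometric copy of $\ell_2^2$, whereas no $\ell_\ii^n$ does. By Theorem \ref{t:enough}(i), each of these bases admits a finite dimensional $L_p(X)$-space that is not a strictly coisometric image of any extremely projective space. This extends \cite[Proposition 3.12]{HO}, which concerns $L_1(0,1)$.
\end{remark}

Our last result shows that extreme projectivity over a general base, even a Banach one, cannot be described by near-retracts of well composed spaces.

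\begin{proposition}\label{p:Hardy}
Let $\LL$ be the Hardy space $H^p(\mathbb T)$, where $1\le p<\ii$ and $p\ne2$. Then the metrically projective $\LL$-spaces are the $\oplus_1$-sums of one-dimensional spaces. For $n\ge2$, the space $\MIN(\ell_q^n)$ is extremely projective, but it is not a near-retract of a well composed space.
\end{proposition}

\begin{proof}
Lancien, Randrianantoanina and Ricard \cite{LRR} proved that, for these $p$, the space $H^p(\mathbb T)$ has no contractive projection of finite rank greater than one. So the first assertion follows from Theorem \ref{t:metric}.

Choose disjoint arcs in $\mathbb T$ with midpoints $\zeta_1,\dots,\zeta_n$. Let $f_{l,N}$ be the function $(1+\overline{\zeta_l}z)^N$, normalized in $H^p$, and let $g_{l,N}$ be its restriction to the $l$-th arc, normalized in $L_p(\mathbb T)$. Since $|1+\overline{\zeta_l}z|$ attains its maximum only at $\zeta_l$, we have $\|f_{l,N}-g_{l,N}\|\to0$ as $N\to\ii$. The functions $g_{1,N},\dots,g_{n,N}$ are disjoint, so there is a contraction $s_N:L_p(\mathbb T)\to\ell_p^n$ taking them to the unit vectors $e_1,\dots,e_n$. Define $t_N:\ell_p^n\to H^p$ by $t_Ne_l=f_{l,N}$. Then $\|t_N\|\to1$ and $s_Nt_N\to\id$. Hence $\ell_p^n\in\ZZ(\LL)$, and $\MIN(\ell_q^n)$ is extremely projective and indecomposable.

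Suppose it were a near-retract of a well composed space. All summands of that space are one-dimensional. So $\MIN(\ell_q^n)$ would have, for every $\e>0$, a $(1+\e)$-resolution with all $\dim Y_j=1$. By Lemma \ref{l:single}(i), its identity would be a limit of rank one operators, which is impossible for $n\ge2$.
\end{proof}

\end{document}
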